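# Determining magnetic parameters from any window of a spin configuration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks can estimate micromagnetic parameters from a spin configuration, but they need simulated training data and do not establish that the answer is unique. We prove uniqueness for rectangular chiral films and rectangular three-dimensional blocks, with the full stray field. In a known nonzero applied field, any window of one equilibrium determines the exchange stiffness, the saturation magnetization, the Dzyaloshinskii–Moriya tensor and the entire analytic anisotropy function. The equilibrium need not be a ground state, and in a film there are no exceptional configurations. For finitely many parameters and configurations of bounded gradient, finitely many pixels give Lipschitz stability. From $n$ pixels with noise $\sigma$, the error is of order $\sigma/\sqrt n$, which is optimal. For a fully imaged film, two linear least-squares fits attain the rate $n^{-1/2}$ without training or simulation.

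## I. INTRODUCTION

A Hamiltonian becomes predictive once its coefficients are known. In micromagnetics these are the exchange stiffness $A$, the Dzyaloshinskii–Moriya interaction (DMI), the saturation magnetization $M_s$ and the anisotropy. Measuring them separately is laborious, and different techniques can disagree [1]. It is therefore attractive to obtain all of them from one image.

Wang *et al.* [2] trained a convolutional network on windows cut from 125 simulated configurations, with a new training set for each experimental condition. In a test on simulated images they reported errors below 2% for $A$ and near 10% for the DMI constant and $M_s$. Later networks treated anisotropy, disorder and noisy images [3–5]. Setescak *et al.* [6] fitted the micromagnetic energy to tomographic data. Their data fixed the ratio of exchange to DMI and were insensitive to $M_s$.

These works do not settle whether two different materials can produce the same configuration. A recent review names this identifiability problem as a key limitation [7]. The mathematical work we know concerns other data, namely thermal samples of lattice models [8] or time-dependent signals [9]. For a static micromagnetic configuration we know of no earlier uniqueness theorem or error bound. Here we provide both.

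## II. FRAMEWORK

The sample is a box $\Omega=\prod_{j=1}^d(0,L_j)$ of known size. For $d=3$ we call it a *block*. For $d=2$ it is a *film* of known thickness $t$, with magnetization uniform across the thickness, as in the single-layer simulations of Ref. [2]. The energy of $m:\Omega\to\mathbb S^2$ is

$$
E=\int_\Omega A|\nabla m|^2+\sum_{j=1}^d D_j\cdot J_j+\varphi(m)-M_sB\cdot m+\frac{\mu_0M_s^2}{2}\,m\cdot Nm,\qquad J_j=m\times\partial_jm. \tag{1}
$$

Here $A,M_s>0$, and the applied field $B\ne0$ is known. The vectors $D_j\in\mathbb R^3$ form the DMI tensor. The anisotropy $\varphi$ is any even real-analytic function on $\mathbb S^2$, defined up to a constant. In a film we assume

$$
(D_1\times D_2)\cdot e_3\ne0. \tag{2}
$$

This holds for every nonzero bulk DMI ($D_j=-De_j$) and every nonzero interfacial DMI ($D_j=De_3\times e_j$). In a block the $D_j$ are arbitrary.

The stray field is $-M_sNm$, with $m$ extended by zero. Let $N_0$ be the Fourier multiplier $k\otimes k/|k|^2$ on $\mathbb R^d$. In a block, $N=N_0$. In a film, averaging over the thickness gives

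$$
Nm=\big(N_0(m_\parallel-Fm_\parallel),\,Fm_3\big),\qquad m_\parallel=(m_1,m_2),
$$

where $F$ is convolution with $\frac1{2\pi t}\big(|x|^{-1}-(|x|^2+t^2)^{-1/2}\big)$.

Dividing (1) by $2A$ gives the coefficients $\theta=(q_j,V,\mu)$:

$$
q_j=\frac{D_j}{2A},\qquad V=\frac{\varphi}{2A}-b\,B\cdot m,\qquad b=\frac{M_s}{2A},\qquad \mu=\frac{\mu_0M_s^2}{2A}.
$$

The odd part of $V$ fixes $b$. Then $M_s=\mu/(\mu_0b)$ and $A=M_s/(2b)$, so $\theta$ determines all material parameters.

Put $P_m=I-m\otimes m$. The variation of $E/2A$ in the direction $\psi\times m$ is

$$
R(\theta,m;\psi)=\int_\Omega\sum_j\Big[J_j\cdot(\partial_j\psi+q_j\times\psi)+\partial_j\psi\cdot P_mq_j\Big]+\psi\cdot m\times(\nabla V+\mu Nm). \tag{3}
$$

It is affine in $\theta$. An *equilibrium* is a map $m\in H^1(\Omega;\mathbb S^2)$ with $R=0$ for all $\psi\in C^\infty(\overline\Omega;\mathbb R^3)$. Stability is not required. In a block we also require continuity on $\overline\Omega$ outside a finite set of Bloch points that misses at least one corner. This is the usual picture of micromagnetic singularities (compare [10]). In a film, continuity is automatic.

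## III. RESULTS

The first result says that two materials cannot share even a small piece of a configuration.

**Theorem 1 (uniqueness).** *Let $m$ and $m'$ be equilibria of two materials with the same sample geometry and applied field. If $m=m'$ on a nonempty open set $W\subset\Omega$, then $m=m'$ throughout $\Omega$, and*

$$
A=A',\qquad M_s=M_s',\qquad D_j=D_j',\qquad \varphi=\varphi'+\text{const}.
$$

*In a film with $B_3\neq0$, it suffices that the in-plane components agree on $W$.*

To treat noise, let $\varphi$ range over a fixed finite-dimensional space containing no nonzero constant. Uniaxial and cubic anisotropies with unknown axes fit in such a space. We then regard $\theta$ as a vector. Fix a compact set $\Theta$ of parameters allowed in Sec. II and a number $\Lambda$, and set

$$
\mathcal E=\{(\theta,m):\ \theta\in\Theta,\ m\text{ is an equilibrium for }\theta,\ |\nabla m|\le\Lambda\}.
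$$

Divide a rectangular window $W$ into $k^d$ equal cells. Let $Qm$ be the list of cell averages of $m$, with the root-mean-square norm. An *image* consists of the averages of $m$ over a finer uniform grid of $n$ pixels, with independent $\mathcal N(0,\sigma^2)$ noise added to each component.

**Theorem 2 (stability and optimal rate).** *For every window there are $k$ and $C$, depending only on $\mathcal E$ and $W$, with the following properties.*

*(a) All $(\theta,m),(\theta',m')\in\mathcal E$ satisfy $|\theta-\theta'|\le C|Qm-Qm'|$.*

*(b) Suppose the pixels subdivide the cells, and let $\bar Y$ be the image averaged over each cell. A minimizer $(\hat\theta,\hat m)\in\mathcal E$ of $|\bar Y-Q\hat m|$ satisfies*

$$
\sup_{\mathcal E}\ \mathbb E|\hat\theta-\theta|^2\le C\sigma^2/n .
$$

*(c) Suppose the interior points of $\Theta$ that have an equilibrium with $\sup|\nabla m|<\Lambda$ form a set of positive measure. Then, for small $\sigma^2/n$, every estimator of any one material parameter has worst-case mean square error at least $c\sigma^2/n$, with $c>0$. In a film, this hypothesis holds whenever $\Theta$ has an interior point and $\Lambda$ is large.*

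*In a film with $B_3\ne0$, the in-plane components suffice for (a) and (b).*

The fit in (b) searches over equilibria. When all three components are imaged over a whole film, this search is unnecessary.

Take smooth fields $\psi_1,\psi_2,\dots$ that vanish near the corners, have zero normal derivative, and span a dense subspace of $H^1$. Take smooth functions $\rho_j(x_j)$ supported within $\varepsilon$ of $\{0,L_j\}$, with $|\rho_j'|\le2$, and with $\rho_j=0$ and $\rho_j'=1$ at both endpoints. The estimator has three steps.

1. Project the piecewise constant image in $L^2$ onto continuous piecewise bilinear fields on a uniform mesh of size $H\asymp n^{-1/4}$. Call the result $\hat m$.
2. Minimize $\sum_{i\le K}R(\theta,\hat m;\psi_i)^2$ over $\theta$, and project onto the convex hull of $\Theta$. Call the resulting DMI coefficients $\tilde q_j$.
3. Repeat step 2 with $\psi_i$ replaced by $\psi_i-\sum_j\rho_j\,\tilde q_j\times\psi_i$. Call the result $\hat\theta$.

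Both minimizations are linear least-squares problems. Since $\hat m$ need not have unit length, $P_m$ and $m\times\nabla V$ in (3) are given fixed smooth, compactly supported extensions to $\mathbb R^3$, linear in $V$.

**Theorem 3 (estimation without simulation).** *For a film with $W=\Omega$, fix $K$ sufficiently large and then $\varepsilon$ sufficiently small, depending only on $\mathcal E$. For $\sigma\le\sigma_0$, this estimator satisfies $\sup_{\mathcal E}\mathbb E|\hat\theta-\theta|^2\le C/n$.*

The proofs are in the Appendix.

## IV. DISCUSSION

The argument has three ingredients.

1. At a corner, the stray-field torque has a singularity that no local torque can imitate. The singularity is classical [11], and corners have been used to prove rigidity in inverse scattering [12]. We use it both to isolate $\mu$ and to show that $m$ cannot stay on an analytic curve in $\mathbb S^2$. The second fact determines the DMI and the anisotropy.
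2. Analyticity connects the window to the corner, so the corner need not be imaged. This gives a rigorous form of the sliding-window premise of Ref. [2]. The passage from uniqueness to finitely many measurements adapts the compactness method of Ref. [13].
3. The torque balance is affine in $\theta$. Weak-form regression is well known [14]. Step 3 cancels a boundary error that the DMI introduces into it.

The physical assumptions matter. At $B=0$, the change $(A,D_j,\varphi,M_s)\to(\lambda^2A,\lambda^2D_j,\lambda^2\varphi,\lambda M_s)$ leaves all equilibria unchanged. Our proof shows that this is then the only ambiguity in the full-vector problem. Without the stray field, a common factor in all parameters is invisible at any field. Condition (2) cannot simply be dropped either: if $D_j=0$, $\varphi=0$ and $B\parallel e_3$, then $m\equiv e_3$ is an equilibrium of the film for all $A$ and $M_s$.

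The results concern static configurations of homogeneous rectangular samples. The data are magnetization components, not raw microscope contrast. Thermal fluctuations are covered only as a perturbation of the cell averages, through Theorem 2(a). The constants come from compactness and may be very large for small windows, so weak sensitivity such as that seen in Ref. [6] is compatible with uniqueness. We report no numerical comparison with trained networks.

## V. CONCLUSION

One equilibrium of a rectangular magnet, seen through any window, determines its exchange, magnetization, DMI tensor and anisotropy in absolute units. Single-image estimation thereby gains a uniqueness theorem, extends beyond the three constants of Ref. [2], and has an optimal error rate. For a fully imaged film, that rate is reached without a training set.

## Appendix

### A. Regularity of equilibria

Taking $\psi=m\times\eta$ in (3), which is allowed by density, gives the equivalent weak problem

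$$
\Delta m=f(\theta,m):=-|\nabla m|^2m-2\sum_j(q_j\cdot m)J_j+P_m(\nabla V+\mu Nm), \tag{A1}
$$

$$
\partial_jm=m\times q_j\quad\text{on the faces normal to }e_j. \tag{A2}
$$

The operator $N$ is symmetric, translation invariant and bounded on $L^p$ for $1<p<\infty$. It preserves interior Hölder regularity of every order. The kernel of $F$ lies in $L^s$ for $1\le s<2$, so $F$ maps $L^p$ into continuous functions for $2<p<\infty$.

For $d<p<\infty$ and $\alpha=1-d/p$, the solution of $\Delta u-u=h$ with $\partial_ju=g_j$ on the faces normal to $e_j$ obeys

$$
\|u\|_{C^{1,\alpha}(\overline\Omega)}\le C\Big(\|h\|_{L^p}+\sum_j\|g_j\|_{C^\alpha}\Big). \tag{A3}
$$

Indeed, even reflection expresses $u$ as a volume potential of an $L^p$ density plus single-layer potentials of $C^\alpha$ densities on planes. Each is $C^{1,\alpha}$ up to the planes from either side.

**Lemma 1.** *Film equilibria are continuous on $\overline\Omega$. On any relatively open subset of $\overline\Omega$ where an equilibrium is continuous, it is locally $C^{1,\alpha}$ for every $\alpha<1$, and analytic at interior points. If $m\in C^1(\overline\Omega)$, then $C^1$ solutions of (A1) linearized in $(\theta,m)$ are also analytic in $\Omega$.*

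*Proof.* Reflect $m$ evenly across the faces. Locally, (3) becomes

$$
\sum_j\partial_j(J_j+G_j)=h,\qquad G_j\in L^\infty,\qquad |h|\le C(1+|\nabla m|+|Nm|),
$$

with all quantities reflected. Also $\partial_jm=J_j\times m$.

For $d=2$, decompose $J=\nabla^\perp g+\nabla\eta$ with $g\in H^1$ and $\nabla\eta\in L^p$ for all finite $p$. Then $\Delta m$ is a sum of Jacobians of $H^1$ functions plus the divergence of an $L^p$ field. Wente's lemma says that the Newton potential of such a Jacobian is continuous [15]. Hence $m$ is continuous.

Now let $m$ be continuous near $x_0$, and put $c=m(x_0)$. Then

$$
\sum_j\partial_j\big[\partial_jm-(m\times\partial_jm)\times(m-c)\big]=\Big(h-\sum_j\partial_jG_j\Big)\times c .
$$

The left side is a divergence-form operator with continuous coefficients, equal to the Laplacian at $x_0$. Its $W^{1,p}$ estimates [16] give first $\nabla m\in L^6$ and then $\nabla m\in L^p$ for all finite $p$, near $x_0$. Applying (A3) after a cutoff gives $C^{1,\alpha}$ regularity. Interior smoothness follows by iteration.

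For analyticity we use Morrey's theorem [17]. Smooth solutions of analytic elliptic systems are analytic in the interior, and up to a flat boundary if the boundary conditions are analytic and complementing. In a block, write $Nm=\nabla u$ with $\Delta u=\operatorname{div}m$. Together with (A1), this is such a system.

In a film, put

$$
U(x,z)=\frac1{2\pi}\int_\Omega\frac{m(y)\,dy}{\sqrt{|x-y|^2+z^2}},\qquad z>0.
$$

This function is harmonic, with $-\partial_zU=m$ on $\Omega\times\{0\}$. Moreover $Fm=[U(\cdot,0)-U(\cdot,t)]/t$, and $U(\cdot,t)$ is analytic. Write $(Nm)_\parallel=\nabla u$, and extend a cutoff of $u$ harmonically to $z>0$. Equation (A1) and $\Delta_xu=\operatorname{div}(m_\parallel-Fm_\parallel)$ are now analytic boundary conditions for the harmonic pair $(U,u)$. Their principal parts are $\Delta_x\partial_zU$ and $\Delta_xu$. On $e^{ik\cdot x-|k|z}$ these have the nonzero symbols $|k|^3$ and $-|k|^2$, so they are complementing.

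The linearized systems have analytic coefficients and the same principal parts, so the argument applies to them too. ∎

### B. The stray field at a corner and at a side

After reflecting space and spin axes if necessary, assume that $m$ is continuous near the corner $0$. Put $m^0=m(0)$. Call a nonzero vector $v\perp m^0$ *visible* if $d=3$, or if $d=2$ and neither $v$ nor $m^0$ is parallel to $e_3$.

**Lemma 2.** *If $v$ is visible, then $v\cdot P_mNm$ has no limit at $0$, and there is no quadratic polynomial $p$ with $v\cdot m=p+o(|x|^2)$.*

*Proof.* Let $\mathcal C=(0,\infty)^d$, and take $\eta\in C_c^\infty(\mathcal C)$ with $\int\eta=0$. The kernel of $N_0$ convolved with $\eta$ is bounded and is $O(|x|^{-d-1})$ at infinity. Dominated convergence therefore gives

$$
\lim_{\lambda\to0}\int\eta(x)\,(v\cdot P_mNm)(\lambda x)\,dx=\int\eta g,\qquad g=\sum_{i,j\le d}v_im^0_j\,\partial_i\partial_j\Phi. \tag{B1}
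$$

Here $\Phi$ is the Newton potential of $\mathcal C$, whose Hessian is defined up to a constant. The terms containing $F$ are continuous and do not contribute. Replacing $P_m$ by $P_{m^0}$ costs $O(\lambda^{1-d/p})$ for any finite $p>d$, since $Nm\in L^p$.

We claim that $g$ is not constant. For $d=2$, in polar coordinates $(r,\vartheta)$,

$$
2\pi g=(v_1m_2^0+v_2m_1^0)\log r+(v_1m_1^0-v_2m_2^0)\,\vartheta+\text{const}.
$$

The two coefficients are the imaginary and real parts of $(v_1+iv_2)(m_1^0+im_2^0)$, which is nonzero.

For $d=3$, up to constants,

$$
4\pi\,\partial_i\partial_j\Phi=\log(|x|-x_l)\quad(\{i,j,l\}=\{1,2,3\}),\qquad 4\pi\,\partial_j^2\Phi=\omega_j,
$$

where $\omega_j$ is the solid angle subtended by the face $x_j=0$. Suppose $g$ is constant. Each logarithm diverges along a different edge, so $v_im_j^0+v_jm_i^0=0$ for $i\ne j$.

On approaching the third edge at polar angle $\vartheta$, the solid angles tend to $\pi+2\vartheta$, $2\pi-2\vartheta$ and $\pi/2$. Hence $v_1m_1^0=v_2m_2^0$. By symmetry all three products $v_jm_j^0$ agree, and their sum is zero. Thus $v\otimes m^0+m^0\otimes v=0$, which is impossible.

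Choose $\eta$ with $\int\eta g\ne0$. Then (B1) proves the first assertion. All other terms of (A1) are continuous at $0$, so

$$
\lambda^{-2}\int\Delta\eta(x)\;v\cdot m(\lambda x)\,dx\longrightarrow\mu\int\eta g\neq0 .
$$

If $v\cdot m=p+o(|x|^2)$, this limit would be $\Delta p\int\eta=0$. ∎

**Lemma 3.** *In a film, near any point of the open side $x_1=0$, the field $Nm$ is bounded and*

$$
\partial_1Nm=\frac{\log(1/x_1)}{\pi t}\,(-m_1,0,m_3)+O(1).
$$

*Proof.* If $g$ is Hölder on $\overline\Omega$, then $N_0g$ is bounded away from the corners. To see this, subtract the constant $g(x)$. The remaining integral is uniformly bounded, and the field of a constant consists of angles and logarithms of distances to the corners.

Thus $Nm$ is bounded near the point. So are $\partial_2Nm$ and $\partial_2Fm$, because $\partial_2m$ is Hölder and the jumps in the $x_2$ direction lie on other sides. The jump across $x_1=0$ gives

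$$
\partial_1Fm=\frac1{2\pi t}\int_0^{L_2}\frac{m(0,y)\,dy}{\sqrt{x_1^2+(x_2-y)^2}}+O(1)=\frac{\log(1/x_1)}{\pi t}\,m+O(1).
$$

This proves the formula for the third component. The in-plane part of $Nm$ is curl free, with divergence $\operatorname{div}(m_\parallel-Fm_\parallel)$. Hence $\partial_1(Nm)_2=\partial_2(Nm)_1=O(1)$ and $\partial_1(Nm)_1=-\partial_1Fm_1+O(1)$. ∎

### C. Proof of Theorem 1

**Lemma 4.** *Let $h$ be real analytic near $m^0$ on $\mathbb S^2$. If $h(m(x))=0$ for all $x\in\Omega$ near $0$, then $h$ vanishes identically near $m^0$.*

*Proof.* Suppose not, and factor the germ $h$ into real irreducible factors. The map $m$ is analytic on the connected set $\Omega\cap\{|x|<r\}$ for small $r$. So one factor vanishes identically on its image.

By Puiseux's theorem [18], the real zero set of an irreducible plane germ is either a point or a single parametrized branch. Hence there are orthonormal $u,v\perp m^0$ such that $X=u\cdot m$ and $Y=v\cdot m$ satisfy either $Y\equiv0$ or

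$$
X=s^k(a+O(s)),\qquad Y=s^l(c+O(s)),\qquad l>k,\quad ac\ne0,
$$

where $s=s(x)\to0$ as $x\to0$. Since $X=O(|x|)$, we have $\nabla Y(0)=0$. Moreover, $Y$ has a second-order Taylor expansion in every case:

- If $Y\equiv0$ or $l>2k$, then $Y=o(|x|^2)$.
- If $l=2k$, then $Y=ca^{-2}(\nabla X(0)\cdot x)^2+o(|x|^2)$.
- If $l<2k$, Lemma 1 gives $Y=O(|x|^{1+\alpha})$ for all $\alpha<1$. Thus $X=o(|x|)$, so $\nabla X(0)=0$ and $X=O(|x|^{1+\alpha})$. It follows that $Y=O(|x|^{(1+\alpha)l/k})=o(|x|^2)$ for $\alpha$ near 1.

In a block this contradicts Lemma 2. In a film, (A2) and $\nabla Y(0)=0$ give $v\cdot(m^0\times q_j)=0$ for $j=1,2$. Thus $q_1,q_2$ span the same plane as $v,m^0$. By (2), this plane does not contain $e_3$. So $v$ is visible, and Lemma 2 again gives a contradiction. ∎

**Proposition 5.** *Let $m$ be an equilibrium for $\theta$. Suppose also that $R(\theta',m;\cdot)=0$, where $q_j'$ and $\mu'$ are arbitrary and $V'$ is analytic. Then $q_j'=q_j$, $\mu'=\mu$, and $V'-V$ is constant.*

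*Proof.* Put $\delta_j=q'_j-q_j$, $U=V'-V$ and $\kappa=\mu'-\mu$. Subtract the two weak equations and integrate by parts. Near $0$ this gives

$$
2\sum_j(\delta_j\cdot m)\partial_jm+m\times\nabla U+\kappa\,m\times Nm=0, \tag{C1}
$$

$$
P_m\delta_j=0\quad\text{on }x_j=0. \tag{C2}
$$

By (C2), if $\delta_j\ne0$, then $m$ equals $m^0$ on the face $x_j=0$ near the corner.

*Case 1: a block, or a film with $m^0\ne\pm e_3$.* A visible vector exists. The first two terms of (C1) are continuous at $0$, so Lemma 2 forces $\kappa=0$.

At the corner, (C2) gives $\delta_j=\xi_jm^0$ for some $\xi\in\mathbb R^d$. Suppose $\xi\ne0$. Then (C1) becomes

$$
(\xi\cdot\nabla)m=Z(m),\qquad Z(m)=-\frac{m\times\nabla U(m)}{2\,m^0\cdot m}.
$$

Every $x\in\Omega$ near $0$ is joined to a face $x_j=0$ with $\xi_j\ne0$ by a segment in $\overline\Omega$ that is parallel to $\xi$ and has length $O(|x|)$. On that face $m=m^0$. Thus $m(x)$ lies on the local integral curve of the analytic field $Z$ through $m^0$. This curve is a point or a regular analytic arc, contradicting Lemma 4. Hence all $\delta_j$ vanish.

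*Case 2: a film with $m^0=\pm e_3$.* By (2) and (A2), $\partial_jm(0)=m^0\times q_j\ne0$ for $j=1,2$. So $m$ is nonconstant along both sides near the corner, and $\delta_1=\delta_2=0$.

If $\kappa\ne0$, then (C1) shows that $m\times Nm$ has bounded gradient. Lemma 3 then gives $m\times(-m_1,0,m_3)=0$ on $x_1=0$. There $m$ is a unit eigenvector of $\operatorname{diag}(-1,0,1)$, and hence constant by continuity. This is a contradiction, so $\kappa=0$.

In both cases (C1) reduces to $m\times\nabla U(m)=0$. Lemma 4, applied to $h=|m\times\nabla U|^2$, shows that $U$ is constant near $m^0$. By analyticity it is constant on $\mathbb S^2$. ∎

We can now prove Theorem 1. Both equilibria are analytic on $\Omega$ minus a finite set, which is connected. Agreement on $W$ therefore gives $m=m'$. Proposition 5 gives $\theta=\theta'$, and Sec. II recovers the material parameters.

Suppose that only the in-plane components agree in a film. Then $m_3^2=m_3'^2$ on $W$. By analyticity, $m'=m$ or $m'=Sm$, where $S=\operatorname{diag}(1,1,-1)$. In the second case, since $S$ commutes with $N$, the field $m$ solves (3) with coefficients $(-Sq_j',V'\circ S,\mu')$. Comparing odd parts of the potentials in Proposition 5 gives $bB=b'SB$. This is impossible when $B_3\neq0$, because $b,b'>0$. ∎

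### D. Proof of Theorem 2

Extend $V$ off the sphere by $V(m/|m|)$. Let $T(\theta,m)$ be the solution $u$ of $\Delta u-u=f(\theta,m)-m$ with boundary data $\partial_ju=m\times q_j$. By (A3), $T$ is an analytic map into $C^{1,1/2}$, defined for $m$ in a $C^1$ neighborhood of the unit fields. The $C^1$ equilibria are its fixed points of unit length. Hence $\mathcal E$ is bounded in $C^{1,1/2}$ and compact in $C^1$.

**(a)** If the claim fails, then for every $k$ there are pairs in $\mathcal E$ with

$$
|\theta_k-\theta_k'|>k\,|Q_km_k-Q_km_k'|,
$$

where $Q_k$ uses $k^d$ cells. Pass to a convergent subsequence. The limiting configurations agree on $W$, so by Theorem 1 both pairs tend to the same $(\theta,m)$. Put

$$
r_k=|\theta_k-\theta_k'|+\|m_k-m_k'\|_{C^1},\qquad w_k=\frac{m_k-m_k'}{r_k}.
$$

Since $T$ is locally Lipschitz, $w_k$ is bounded in $C^{1,1/2}$. Along a subsequence, $w_k\to w$ in $C^1$ and $(\theta_k-\theta_k')/r_k\to\dot\theta$, with $|\dot\theta|+\|w\|_{C^1}=1$.

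The limit solves the linearized equation, and $w=0$ on $W$ because $|Q_kw_k|<1/k$. By Lemma 1, $w\equiv0$. The linearization of (3) now reads $R(\theta+\dot\theta,m;\cdot)=0$. Proposition 5 gives $\dot\theta=0$, a contradiction.

With in-plane data we first obtain $w_1=w_2=0$ on $W$. We also have $m\cdot w=0$, and $m_3\neq0$ on a dense set by Lemmas 1 and 4. So $w=0$ on $W$, and the proof continues as before.

**(b)** By (a) and minimality, $|\hat\theta-\theta|\le2C|\bar Y-Qm|$. Moreover $\mathbb E|\bar Y-Qm|^2\le3k^d\sigma^2/n$.

**(c)** The operator $I-\partial_mT$ is a compact perturbation of the identity on $C^1$. By Lyapunov–Schmidt reduction, the solutions of $m=T(\theta,m)$ lie locally in a finite-dimensional analytic manifold. On that manifold the equilibria are the zeros of the analytic function

$$
\int_\Omega|m-T(\theta,m)|^2+(|m|^2-1)^2 .
$$

A real-analytic set is a countable union of analytic manifolds [19]. So the pairs with $\theta$ interior to $\Theta$ and $\sup|\nabla m|<\Lambda$ form such a union. Their projection to $\theta$ has positive measure. By Sard's theorem, the projection is a submersion at some point of one of these manifolds. This gives a smooth local branch $\theta\mapsto m_\theta$ in $\mathcal E$.

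Each material parameter is a smooth function of $\theta$ with nonzero gradient. Choose two points on the branch, separated by $c_1\sigma/\sqrt n$ along this gradient. The Kullback–Leibler divergence between their images is at most

$$
\frac n{2\sigma^2}\|m_\theta-m_{\theta'}\|_\infty^2\le Cc_1^2 .
$$

For small $c_1$, Pinsker's inequality bounds their total variation distance by $1/2$. Le Cam's two-point inequality [20] gives the lower bound.

In a film, every $\theta$ has an energy minimizer by the direct method, and its gradient is bounded by Lemma 1. Letting $\Lambda\to\infty$ exhausts the interior of $\Theta$, which proves the last assertion. ∎

### E. Proof of Theorem 3

**Conditioning.** Fields $\psi_i$ with the required properties exist. One cuts off near the corners, which have zero $H^1$ capacity, and then reflects evenly and mollifies.

Let $G(m)$ be the matrix with rows $\partial_\theta R(\theta,m;\psi_i)$, $i\le K$. By Proposition 5 and density, no unit vector is annihilated by all rows of the infinite sequence. Compactness of $\mathcal E$ and of the unit sphere gives $K$ and $\gamma>0$ such that the least singular value of $G(m)$ is at least $3\gamma$ throughout $\mathcal E$.

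Write $\psi^{\tilde q}=\psi-\sum_j\rho_j\tilde q_j\times\psi$. For bounded $\tilde q$, we have $\|\psi_i^{\tilde q}-\psi_i\|_{H^1}\le C\sqrt\varepsilon$. For small $\varepsilon$, the modified matrix therefore has least singular value at least $2\gamma$. Since $\psi_i$ vanishes near the corners, we also have

$$
\partial_j\psi_i^{\tilde q}+q_j\times\psi_i^{\tilde q}=(q_j-\tilde q_j)\times\psi_i\quad\text{on the sides normal to }e_j. \tag{E1}
$$

**Smoothing error.** Write $Z=O(a)$ when $\mathbb E|Z|^s\le C_sa^s$ for every $s\ge1$, uniformly on $\mathcal E$. Norms without subscripts are $L^2(\Omega)$ norms. Let $\Pi$ be the projection in step 1, and let $\bar m$ be the pixel average of $m$. Then

$$
w:=\hat m-m=\beta+\zeta,\qquad \beta=\Pi\bar m-m,
$$

where $\zeta$ is the projected noise.

We have $\|\bar m-m\|\le CH^2$, and $m$ is bounded in $C^{1,1/2}$. The standard interpolation and inverse inequalities give

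$$
\|\beta\|\le CH^{3/2},\qquad\|\nabla\beta\|\le CH^{1/2}.
$$

The three components of $\zeta$ are independent centered Gaussian fields, and

$$
\operatorname{Var}\int\zeta\cdot g\le CH^4\|g\|^2 . \tag{E2}
$$

The bilinear space has dimension $O(H^{-2})$. Hence $\|\zeta\|=O(H)$ and $\|\nabla\zeta\|=O(1)$. We need three consequences.

(i) If $\|g\|\le C$ and $\|g-\Pi g\|\le CH^{1/2}$, then $\int w\cdot g=O(H^2)$. This follows from (E2) and

$$
\int\beta\cdot g=\int(\Pi m-m)\cdot(g-\Pi g)+\int(\bar m-m)\cdot\Pi g .
$$

(ii) For bounded $g$, $\oint_{\partial\Omega}w\cdot g=O(H)$. The trace inequality bounds the $\beta$ term by $C(\|\beta\|\,\|\beta\|_{H^1})^{1/2}$. On the bilinear space the boundary functional has norm at most $CH^{-1/2}$, so the $\zeta$ term is $O(H^{3/2})$.

(iii) For bounded $a$, $\int a\cdot(w\times\partial_jw)=O(H^2)$. The $\beta\beta$ term follows from Cauchy–Schwarz. The mixed terms are linear functionals of $\zeta$ of norm at most $CH^{1/2}$, by the inverse inequality. Each $\zeta\zeta$ term pairs two different, hence independent, components. Conditioning on the differentiated component and using (E2) gives $O(H^2)$.

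**Residual.** Fix a smooth $\chi$, and put $a_j=\partial_j\chi+q_j\times\chi$. Expand (3) about $m$, and integrate the term $a_j\cdot(m\times\partial_jw)$ by parts. With $\nu$ the outward normal,

$$
\begin{aligned}
R(\theta,\hat m;\chi)-R(\theta,m;\chi)={}&\sum_j\oint\nu_j\,w\cdot(a_j\times m)+\int w\cdot g\\
&+\sum_j\int a_j\cdot(w\times\partial_jw)+O(\|w\|^2).
\end{aligned}
$$

Here $g$ is a bounded $C^{1/2}$ field plus $\mu[Nm\times\chi+N(\chi\times m)]$. Extended by zero, $m$ and $\chi\times m$ have $L^2$ modulus of continuity at most $C|y|^{1/2}$ under translation by $y$. The operator $N$ preserves this bound. Mollifying at scale $H$ then shows that $g$ satisfies the hypothesis of (i). Thus

$$
R(\theta,\hat m;\chi)-R(\theta,m;\chi)=\sum_j\oint\nu_j\,w\cdot(a_j\times m)+O(H^2). \tag{E3}
$$

Both sides are affine in $\theta$ and linear in $\chi$. So (E3) holds uniformly for bounded $\theta$ and for bounded $\chi$ in the fixed finite-dimensional space containing all $\psi_i^{\tilde q}$. In particular, $\tilde q$ may depend on the data.

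**The two fits.** By (ii) and (E3), the least-squares matrices differ from their exact values by $O(H)$. Outside an event of probability at most $C_sH^s$, for every $s$, their least singular values exceed $\gamma$. The error of each fit is then at most $\gamma^{-1}$ times the residual at the true $\theta$.

Projection onto the convex hull of $\Theta$ does not increase the error. It also keeps the error bounded on the exceptional event.

For the first fit, (ii) and (E3) give $\tilde q-q=O(H)$. For the second, (E1) multiplies the boundary term in (E3) by $q-\tilde q$, making it $O(H^2)$. Hence $\hat\theta-\theta=O(H^2)=O(n^{-1/2})$. ∎
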